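# Scale invariance and the amplitude of warm-flat directions

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed that dissipation can hold a supersymmetric flat direction at a large field value in spite of its Hubble-induced mass. We determine how large this effect can be for an arbitrary dissipative force, which may be non-local in time and far from equilibrium. Since the couplings of a flat direction are dimensionless, the other fields respond to $a\phi$ rather than to $\phi$. We assume that their energy is positive and that the residual breaking of scale invariance is bounded by that energy. The Affleck-Dine (AD) amplitude then falls to the order of its conventional value, or below it, within about $\ln(M_p/\phi_0)$ e-folds, however strong the dissipation. A direction with mass squared $cH^2$, $0<c<2$, decays at least as fast as it would without friction. For $c>2$ it decays at least as $1/a$. Both exponents are optimal. After reheating, in a scale-invariant plasma, $a|\phi|$ never exceeds its initial turning value. In the local limit the friction term must be $\Upsilon(\dot\phi+H\phi)$ instead of $\Upsilon\dot\phi$. These bounds replace the earlier slow-roll and trapping estimates for warm-flat directions.

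## 1 Introduction

A scalar field that moves through field space transfers energy to the fields it interacts with. In warm inflation [2] this transfer is described by

$$
\ddot\phi+3H(1+r)\dot\phi+V_\phi=0,\qquad \dot\rho+4H\rho=\Upsilon\dot\phi^2,\qquad r\equiv\frac{\Upsilon}{3H},\tag{1.1}
$$

where $\rho$ is the energy density of the bath. In supersymmetric models $\phi$ typically gives a mass $g\phi$ to a mediating field that couples to light matter. One then finds $\Upsilon=C_TT^3/\phi^2$ at low temperature [3], and $\Upsilon\propto\phi$ has been proposed at zero temperature [4].

Flat directions have couplings of just this kind, and supergravity gives them a mass squared $cH^2$ with $|c|\sim1$ [5]. Matsuda [1, 6] applied (1.1) to them and reached three conclusions:

1. The initial amplitude of the AD field is set by the chaotic initial condition and by the interactions, and can lie far above the minimum $\phi_0$ of the potential.
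2. After reheating, friction can trap the field at $\phi\sim\sqrt{C_TM_pT}$.
3. Strong dissipation removes the $\eta$-problem for fields that seed curvature perturbations.

Particular regimes have been studied in detail. Yokoyama and Linde [7] argued that near-equilibrium friction cannot support slow roll in simple high-temperature models. Moss and Graham [8] found that the adiabatic coefficient vanishes at $T=0$. Mukaida and Nakayama [9] followed oscillating fields with thermal potentials and friction. Bartrum, Berera and Rosa [10] showed how friction can delay the evolution of post-inflationary scalars, and Tanin and Verner [11] found a damping attractor for spectators.

Each of these works uses a force computed in a definite approximation. They leave open whether another regime, with many mediators, a non-thermal state or long memory, realizes the conclusions of [1]. In this paper we answer that question without computing the force.

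Let $\phi$ be the vector of canonically normalized real components of the flat direction, treated as a classical homogeneous field as in [1]. Write $R=|\phi|$. The bath consists of the other degrees of freedom of its sector. The equation of motion and energy conservation read

$$
\ddot\phi+3H\dot\phi+V_\phi+F=0,\qquad \dot\rho+3H(\rho+p)=F\cdot\dot\phi+Q.\tag{1.2}
$$

Here $F$ is the whole force exerted by the bath, including thermal corrections to the potential. The term $Q$ is any heating by another sector, and $\rho$ is measured from the ground state at the given $\phi$. Define

$$
u\equiv\dot\phi+H\phi,\qquad \Theta\equiv\rho-3p-\phi\cdot F.\tag{1.3}
$$

The second equation of (1.2) becomes

$$
\dot\rho+4H\rho=F\cdot u+H\Theta+Q.\tag{1.4}
$$

If $\phi$ is the only mass scale of the bath, the trace identity for the improved stress tensor [15] gives $\Theta=0$ in every state. Thus $\Theta$ measures only the breaking of scale invariance by soft masses and running couplings. Our hypothesis during inflation is

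$$
\rho\ge0,\qquad \Theta+\frac QH\le\varepsilon\rho+\delta\,(u^2+H^2R^2)+j,\tag{1.5}
$$

with constants $\varepsilon<4$, $0\le\delta\le1$ and $j\ge0$. We set

$$
\gamma_0\equiv\min\left(1,\;2-\varepsilon/2\right).\tag{1.6}
$$

We call $\varepsilon\le2$, $\delta=j=0$ the *reference case*, for which $\gamma_0=1$.

The appendix derives (1.5) at fixed couplings in three settings: regulated quantum theory with scalar and Yukawa interactions, classical field theory, and kinetic theory with arbitrary collisions. Without external heating these give $\varepsilon\le2$, $\delta=0$ and $j=O(H^4)$. Running couplings are expected to add only loop-suppressed amounts to $\varepsilon$ and $\delta$. We estimate these but do not prove an operator inequality in the renormalized theory, where (1.5) remains an assumption.

The slow-roll solution of (1.1) is far from satisfying (1.5). It has $p=\rho/3$, $F=\Upsilon\dot\phi$ and $\rho\simeq\Upsilon\dot\phi^2/4H$. For inward motion this gives $\Theta/\rho\simeq4HR/|\dot R|\gg4$. It therefore needs a violation of scale invariance much larger than the whole energy of the bath.

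The closest earlier results concern bulk viscosity. Bödeker [12] and Bödeker and Nienaber [13] related it to $\Upsilon$. Nishii, Noumi and Sano [14] observed that friction and expansion can mix in a fluid effective theory, with a free coefficient. We find that scale invariance fixes this mixing. To our knowledge, neither this fact nor the state-independent bounds below have been given before.

## 2 Bounds on warm directions

### 2.1 The dissipative AD field

#### 2.1.1 During inflation

Take $H$ constant, let $N=Ht$, and put $U\equiv V-H^2R^2$. The field equation in (1.2) is equivalent to

$$
\dot u=-2Hu-U_\phi-F,\qquad \dot\phi=u-H\phi.\tag{2.1}
$$

For any constant $k$ define

$$
L_k\equiv\tfrac12u^2+U+\tfrac12kH^2R^2+\rho.\tag{2.2}
$$

When we differentiate $L_k$ using (1.4) and (2.1), the terms $\pm F\cdot u$ cancel, and so do the terms $\pm U_\phi\cdot u$. What remains is the exact identity

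$$
\frac{dL_k}{dN}=-2u^2-\phi\cdot U_\phi+kH\phi\cdot u-kH^2R^2-4\rho+\Theta+\frac QH.\tag{2.3}
$$

Since $2\gamma_0\le4-\varepsilon$, hypothesis (1.5) gives

$$
\frac{dL_k}{dN}\le-2u^2-\phi\cdot U_\phi+kH\phi\cdot u-kH^2R^2-2\gamma_0\rho+\delta(u^2+H^2R^2)+j.\tag{2.4}
$$

The force does not appear in (2.4), so its consequences hold for dissipation of any strength.

In canonical variables the AD potential of [1, 5] is

$$
V=\tfrac12cH^2R^2+\alpha\lambda HR^n\cos n\theta+\lambda^2R^{2n-2},\qquad n\ge4.\tag{2.5}
$$

Here $\lambda\sim M_p^{3-n}$, and the soft terms are included in the constants $c<0$ and $\alpha$. Let $R_0$ be the radius of the minima. It is of the order of $R_H\equiv(H/\lambda)^{1/(n-2)}$. We write $x=R/R_H$.

Set $k=0$ in (2.4) and add $2\gamma_0L_0$ to both sides:

$$
\frac{dL_0}{dN}+2\gamma_0L_0\le-(2-\gamma_0-\delta)u^2+\left[2\gamma_0U-\phi\cdot U_\phi+\delta H^2R^2\right]+j.\tag{2.6}
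$$

The first term on the right is not positive. The bracket is at most $d\,H^2R_H^2$, where

$$
d=\max_{x\ge0}\Big\{[(1-\gamma_0)(2-c)+\delta]x^2+(n-2\gamma_0)|\alpha|x^n-2(n-1-\gamma_0)x^{2n-2}\Big\}.\tag{2.7}
$$

This number is finite because the highest power has a negative coefficient. Integrating (2.6) and using $U\le L_0$, we obtain **the bound on the AD amplitude**:

$$
\boxed{\;x^{2n-2}-|\alpha|x^n-\tfrac12(2-c)x^2\;\le\;\frac{L_0(0)}{H^2R_H^2}\,e^{-2\gamma_0N}+\frac1{2\gamma_0}\left(d+\frac{j}{H^2R_H^2}\right).}\tag{2.8}
$$

The initial condition enters only through the decaying term. Since $\frac12u^2\le\dot\phi^2+H^2R^2$, we have $L_0\le\dot\phi^2+V+\rho$. This is at most of order $H^2M_p^2$ for a spectator sector. The decaying term therefore drops to order unity after at most

$$
N_*\simeq\frac1{\gamma_0}\ln\frac{M_p}{R_H}\simeq\frac{\ln(M_p/H)}{(n-2)\gamma_0}\tag{2.9}
$$

e-folds. From then on $R\lesssim R_H$, provided $j\lesssim H^2R_H^2$. For $n=6$, $H=10^{13}$ GeV and $\gamma_0=1$, this takes about three e-folds.

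In the reference case with $\alpha=0$ we have $d=0$, and $R_0^{2n-4}=|c|R_H^{2n-4}/(2n-2)$. Then (2.8) gives

$$
\limsup_{N\to\infty}\frac R{R_0}\le\left[\frac{(n-1)(2+|c|)}{|c|}\right]^{1/(2n-4)}.\tag{2.10}
$$

For $c=-1$ the right side is $1.73$ when $n=4$ and $1.40$ when $n=6$.

On time average, even this factor disappears. Take $k=4$ and $\delta=j=0$, with any $\alpha$ and any $\varepsilon<4$. Since $\phi\cdot U_\phi=\phi\cdot V_\phi-2H^2R^2$, inequality (2.4) gives

$$
\frac{dL_4}{dN}\le-2\dot\phi^2-\phi\cdot V_\phi-2\gamma_0\rho\le-P(R^n),\tag{2.11}
$$

where

$$
P(z)=cH^2z^{2/n}-n|\alpha|\lambda Hz+(2n-2)\lambda^2z^{(2n-2)/n}.
$$

For $c<0$ the function $P$ is convex, and its only positive zero is $z=R_0^n$. Also $L_4=\frac12u^2+V+H^2R^2+\rho\ge V_{\min}$. Let a bar denote the average over the first $N$ e-folds. Jensen's inequality and (2.11) give

$$
P\big(\overline{R^n}\big)\le\overline{P(R^n)}\le\frac{L_4(0)-V_{\min}}N .
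$$

Hence

$$
\boxed{\;\limsup_{N\to\infty}\overline{R^n}\le R_0^n.}\tag{2.12}
$$

Equality holds for the conventional solution resting at the minimum. The moment $R^n$ is the one that sets the size of the baryon-number-violating torque. **No dissipative force satisfying these hypotheses can raise it above its conventional value on average.**

#### 2.1.2 After reheating

In the radiation era the plasma has far more energy than the flat direction, so $\rho\ge0$ is a weak statement. We replace it by the second law, in the form known as passivity of thermal states [16].

We assume the following:

- The soft mass dominates the vacuum potential, $V=\frac12m^2R^2$.
- The bath is scale invariant apart from its coupling to $\phi$, and is not heated externally.
- The bath is in thermal equilibrium at the initial time $t_i$. It need not remain so.
- Its equilibrium free energy is a non-decreasing function of $R$. This holds at one loop when the masses are proportional to $R$.

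Use conformal time $\eta$, denoted by primes, and the variable $\sigma=a\phi$. In the radiation era $a''=0$. As shown in the appendix, the bath is then a flat-space system whose Hamiltonian per comoving volume, $h_0(\sigma)$, has no explicit time dependence. With $E=\langle h_0\rangle$,

$$
\sigma''+m^2a^2\sigma+\langle\partial_\sigma h_0\rangle=0,\qquad E'=\langle\partial_\sigma h_0\rangle\cdot\sigma'.\tag{2.13}
$$

Let $\tilde T=a_iT_i$, and let $\tilde f(|\sigma|)$ be the equilibrium free energy density at temperature $\tilde T$. The von Neumann entropy density $S$ is constant because the evolution is unitary. By the Gibbs variational principle,

$$
\mathcal A\equiv E-\tilde TS-\tilde f(|\sigma|)\ge0,\qquad \mathcal A(\eta_i)=0.\tag{2.14}
$$

Define

$$
G=\tfrac12\sigma'^2+\tfrac12m^2a^2(\sigma^2-\sigma_*^2)+\tilde f(|\sigma|)-\tilde f(\sigma_*)+\mathcal A.\tag{2.15}
$$

The turning value $\sigma_*\ge|\sigma_i|$ is fixed by $G(\eta_i)=0$. Since $\tilde f+\mathcal A=E-\tilde TS$, equations (2.13) give

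$$
G'=\frac{a'}a\,m^2a^2(\sigma^2-\sigma_*^2).
$$

If $|\sigma|\le\sigma_*$, then $G'\le0$. If $|\sigma|>\sigma_*$, then $G\ge\frac12m^2a^2(\sigma^2-\sigma_*^2)>0$, and so $G'\le2(a'/a)G$.

In both cases $G'\le2(a'/a)\max(G,0)$. Gronwall's inequality then gives $G\le0$ at all later times, so the second case never occurs. With $R_*=\sigma_*/a_i$,

$$
\boxed{\;R(t)\le R_*\frac{a_i}{a},\qquad R_*^2\le R_i^2+\frac{u_i^2}{m^2}.}\tag{2.16}
$$

The second inequality follows from $G(\eta_i)=0$ and the monotonicity of $\tilde f$.

No assumption was made about the angular motion or its damping. The trapping radius $\sqrt{C_TM_pT}$ of [1] falls only as $a^{-1/2}$, so the field cannot stay on it.

The bound also limits the asymmetry. Suppose the bath interactions conserve the $U(1)$ charge, and add a soft term $AR^n\cos n\theta$. The total charge density $q$ of field and bath obeys $\dot q+3Hq=-\partial_\theta V$. Using (2.16) and $H\propto a^{-2}$, we find to first order in $A$, for $n\ge6$,

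$$
\left|\frac{a^3q}{a_i^3}-q_i\right|\le\frac{n|A|R_*^n}{H_i}\int_0^\infty e^{(5-n)N}dN=\frac{n|A|R_*^n}{(n-5)H_i}.\tag{2.17}
$$

For $H_i\sim m$ this is of the order of the conventional yield [5]. Slowing the field by friction cannot enhance it parametrically.

#### 2.1.3 The local friction term

We now identify the term that (1.1) omits. In doing so we include running couplings, which at $T\ll gR$ can themselves be the origin of the friction and of the thermal potential [9, 12, 17].

Suppose that in the conformal frame the bath depends on $R$ and $a$ only through $\ell=a^sR$. A scale-invariant bath has $s=1$.

For a light sector governed by one running gauge coupling, one-loop matching gives the scale $\Lambda_L^{b_L}=\Lambda^b(gR)^{b_L-b}$. Here $b$ and $b_L$ are the beta-function coefficients above and below the threshold, positive for asymptotic freedom. The bath depends only on $a\Lambda_L$, so $s=b_L/(b_L-b)$. In particular, $s\ge1$ when the heavy fields are matter and $b\ge0$.

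In linear response, the non-equilibrium force on a slowly varying parameter $\ell$ is proportional to $\ell'=a^{1+s}(\dot R+sHR)$. The coefficient is fixed by the limit $H=0$. The dissipative radial force is therefore

$$
\boxed{\;F_{\rm diss}=\Upsilon\,(\dot R+sHR),}\tag{2.18}
$$

where $\Upsilon$ is the usual flat-space coefficient.

As a check, dependence on $\ell$ alone also implies $\rho-3p=sRF_R$, where $F_R$ is the radial force. At fixed $\rho$ the pressure then shifts by $-\frac s3RF_{\rm diss}$. The part proportional to $H$ is a bulk viscosity $\zeta=s^2\Upsilon R^2/9$. For $s=1$ this reproduces Eq. (39) of [13] when $\phi$ is the only source of mass.

The extra term in (2.18) acts as a mass squared $3srH^2$, which grows with $r$ as fast as the friction does. **Strong friction holds $a^sR$ fixed, and not $R$.**

For radial motion this excludes the trap even with running couplings. Let $W$ be the thermal effective potential, with $W_R\ge0$, and let $y=-d\ln R/d\ln a$. In the radiation era, $\ddot R+3H\dot R+F_{\rm diss}+W_R=0$ becomes

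$$
\frac{dy}{d\ln a}=y^2-y+3r(s-y)+\frac{W_R}{H^2R}\;\ge\;(1-y)(3r-y)\qquad(s\ge1).\tag{2.19}
$$

In the proposed trapping region $r\ge1$, the right side is at least $2(1-y)$ whenever $y<1$. Thus $1-y\le w\,(a_i/a)^2$, where $w=\max(1-y_i,0)$. Integrating $d\ln(aR)/d\ln a=1-y$ gives

$$
R\le e^{w/2}R_i\,\frac{a_i}{a}.\tag{2.20}
$$

This holds for any dependence of $\Upsilon$ on $R$ and $T$, as long as $r\ge1$, $R>0$ and the local description applies.

### 2.2 Warm directions as sources of curvature perturbations

#### 2.2.1 The $\eta$-problem

The scenarios of inhomogeneous phase transitions and preheating in [1] need a direction with $V=\frac12cH^2R^2$ and $c\sim1$ to stay displaced during inflation. According to (1.1), it decays as $a^{-c/[3(1+r)]}$, which is arbitrarily slow at large $r$.

To find the true limit, take $c>0$, $c\neq2$, and define

$$
L=\tfrac12u^2+\tfrac12|c-2|H^2R^2+\rho,\qquad J=\delta(u^2+H^2R^2)+j.\tag{2.21}
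$$

For $c>2$ we have $L=L_0$. Inequality (2.4) gives

$$
\frac{dL}{dN}\le-2u^2-(c-2)H^2R^2-2\gamma_0\rho+J\le-2\gamma_0L+J.
$$

For $c<2$, let $\Delta=\frac32-\sqrt{\frac94-c}<1$ be the decay exponent without friction. Put $K=2-c=(1-\Delta)(2-\Delta)$. Then $L=L_{2K}$, and (2.4) gives

$$
\begin{aligned}
\frac{dL}{dN}&\le-2u^2+2KH\phi\cdot u-KH^2R^2-2\gamma_0\rho+J\\
&=-\Delta\,(u^2+KH^2R^2)-(2-\Delta)\,|\dot\phi+\Delta H\phi|^2-2\gamma_0\rho+J\\
&\le-2\min(\Delta,\gamma_0)\,L+J.
\end{aligned}\tag{2.22}
$$

In both cases $J\le2\delta'L+j$, where $\delta'=\delta\max(1,|c-2|^{-1})$. Set

$$
\gamma=\min(\Delta,\gamma_0)-\delta'\quad(c<2),\qquad \gamma=\gamma_0-\delta'\quad(c>2).
$$

Whenever $\gamma>0$, integration gives **the bound on the decay rate**:

$$
\boxed{\;R^2\le\left(R_i^2+\frac{u_i^2+2\rho_i}{|c-2|H^2}\right)e^{-2\gamma N}+\frac{j}{\gamma|c-2|H^2}.}\tag{2.23}
$$

In the reference case $\gamma=\Delta$ for $c<2$ and $\gamma=1$ for $c>2$. At $c=2$ the same computation gives $|u|\le\sqrt{2L(0)}\,e^{-N}$, and hence $R\le\big(R_i+N\sqrt{2L(0)}/H\big)e^{-N}$.

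For example, take $c<2$ in the reference case. Start with an empty bath on the frictionless slow mode $\dot\phi=-\Delta H\phi$. The bracket in (2.23) is then $R_i^2[1+(1-\Delta)/(2-\Delta)]$. The amplitude can never exceed its frictionless value by more than a factor $\sqrt{3/2}$.

**Both exponents are optimal.** Take $F=3rHu$ with constant $r$ and $\Theta=Q=0$. Then $\dot\rho+4H\rho=3rHu^2\ge0$, so the reference hypotheses hold. The solutions $\phi\propto a^{-y}$ satisfy

$$
(y-1)(y-2-3r)=2-c.\tag{2.24}
$$

For $c<2$ the smaller root equals $\Delta$ at $r=0$ and rises towards $1$ as $r$ grows, so friction actually speeds up the decay. For $c>2$ and large $r$ it is $1+(c-2)/3r+O(r^{-2})$, which comes arbitrarily close to $1$. The most that friction can do is to change a decay as $a^{-3/2}$ into a decay as $a^{-1}$.

The last term in (2.23) is a floor. For $j\sim H^4$ it is $R\sim H$, the size of de Sitter fluctuations. If another sector maintains a temperature $T$, then $j\sim Q/H\sim T^4$ and the floor is $R\sim T^2/H$. Above the floor, dissipation does not solve the $\eta$-problem.

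#### 2.2.2 Curvatons

Reference [1] keeps the curvaton frozen until $H\simeq m/r$. This enhances its share of the energy density by a factor $r^2$.

Under the assumptions of Section 2.1.2, apply (2.16) from $H_i=m$. Since $(a_i/a)^2=H/m$,

$$
\frac{\frac12m^2R^2}{3H^2M_p^2}\le\frac{R_*^2}{6M_p^2}\,\frac mH.\tag{2.25}
$$

At $H=m/r$ the enhancement of the potential energy fraction is therefore at most of order $r$. A freely oscillating curvaton gains $r^{1/2}$ over the same interval. A frozen curvaton is excluded, although some gain from dissipation remains possible.

## 3 Conclusions and discussion

We have bounded the amplitude of a dissipating flat direction without any model for the dissipative force. Under hypothesis (1.5), the AD field cannot retain a large chaotic initial amplitude, as (2.8) and (2.12) show. A field with a positive Hubble-induced mass obeys the optimal decay bound (2.23). After reheating, (2.16) and (2.20) exclude trapping in their respective regimes.

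The three conclusions of [1] listed in the introduction therefore fail under these hypotheses, even if the dissipative coefficients used there are granted. They arise from applying friction to $\dot\phi$ instead of $\dot\phi+H\phi$. What survives is a slowing of heavy directions, down to at most $R\propto1/a$.

The results have the following limits:

- They are upper bounds. Dissipation can still reduce the amplitude, as in [9, 11].
- We have not treated the era of inflaton oscillations or computed perturbation spectra.
- The bounds after reheating do not cover a thermal potential that decreases with $R$, or running couplings with $s<1$.
- Fields that couple through a fixed mass scale, as in minimal warm inflation and the warm little inflaton [18], need not satisfy (1.5). Nothing here constrains them.

For a direction with dimensionless couplings and no external heating, dissipative slow roll towards the origin requires a violation of (1.5). That condition can be checked in any proposed model.

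## Appendix A: Calculation of the trace of the bath

**Quantum bath.** In conformal time, rescale scalars as $\chi=\tilde\chi/a$ and fermions as $\psi=\tilde\psi/a^{3/2}$, and put $\sigma=a\phi$. The scale factor drops out of all interactions with dimensionless couplings. This includes the Lagrangian used in [1],

$$
\mathcal L_I=-\tfrac12g^2\phi^2\chi^2-h\chi\bar\psi\psi .
$$

A scalar mass squared $m_b^2$ becomes $m_b^2a^2-a''/a$. During inflation this equals $(c_b-2)a^2H^2$, where $c_b=m_b^2/H^2$.

Regulate the bath on a finite comoving lattice at fixed couplings. Its Hamiltonian per comoving volume is

$$
\mathsf h=h_0(\sigma)+h_1(a),\qquad h_1=\tfrac12a^2H^2\sum_b(c_b-2)\,\overline{\tilde\chi_b^2},\qquad a\,\partial_ah_1=2h_1,\tag{A.1}
$$

where the bar is a volume average. The term $h_1$ is absent for massless fields in the radiation era, which gives (2.13).

We assume that $\mathsf h$ and $h_0$ have non-degenerate ground states, with energies $e$ and $e_0$. The vacuum term $e/a^4$ is counted as part of $V$, where for a supersymmetric flat direction it corrects $c$. Define

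$$
a^4\rho=\langle\mathsf h\rangle-e,\qquad a^3F=\langle\partial_\sigma\mathsf h\rangle-\partial_\sigma e,\qquad a^4\Theta=a\langle\partial_a\mathsf h\rangle-a\,\partial_ae.\tag{A.2}
$$

The variational principle gives $\rho\ge0$ in every state. Unitary evolution gives

$$
\langle\mathsf h\rangle'=\langle\partial_\sigma\mathsf h\rangle\cdot\sigma'+\langle\partial_a\mathsf h\rangle\,a'.
$$

Since $\sigma'=a^2u$, this is (1.4) with $Q=0$.

Let $\langle\ \rangle_g$ denote the expectation value in the ground state of $\mathsf h$. The Hellmann-Feynman theorem gives $a\,\partial_ae=2\langle h_1\rangle_g$. Hence

$$
a^4(2\rho-\Theta)=2\big(\langle h_0\rangle-\langle h_0\rangle_g\big)\ge-2\big(\langle h_0\rangle_g-e_0\big).\tag{A.3}
$$

This is (1.5) with $\varepsilon=2$ and $\delta=0$, where $j$ is the largest value of $2(\langle h_0\rangle_g-e_0)/a^4$ along the motion.

This quantity does not depend on the state, and it is of second order in $h_1$. For a free mediator of mass $M\gg H$ and physical cutoff $\Lambda_{\rm UV}$, its leading logarithm is $(c_b-2)^2H^4\ln(\Lambda_{\rm UV}/M)/16\pi^2$.

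Light scalars with $c_b<2$ are tachyonic outside the horizon in this frame, and their long modes must be counted as components of $\phi$. We take the inflow of modes across the horizon to add $O(H^4)$ to $j$, as in the usual stochastic description.

**Classical fields.** Here no split into a homogeneous field and a bath is needed, and gauge fields can be included. Let $\Phi$ collect all scalars, with a common mass squared $cH^2$ and a non-negative quartic potential. Put $u=D_t\Phi+H\Phi$. Let $\rho$ be the spatial average of the gradient, quartic and gauge-field energies.

Then $\rho\ge0$, and Weyl invariance gives (1.4) with $\Theta=0$. Equations (2.3) and (2.22) hold with $u^2$, $\phi\cdot u$ and $R^2$ replaced by their spatial averages. Thus (2.23) bounds $\langle\Phi^2\rangle$ for arbitrary inhomogeneous data, including resonant and turbulent evolution. If the masses differ, one sums $L$ over multiplets and uses the smallest $\gamma$.

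**Kinetic theory.** Consider particles with masses $m_b=g_bR$, energies $\omega_b$ and arbitrary distributions $f_b\ge0$. Then $\rho\ge0$, and

$$
\rho-3p=\sum_b\int\!\frac{d^3k}{(2\pi)^3}\frac{m_b^2}{\omega_b}f_b=\sum_b\int\!\frac{d^3k}{(2\pi)^3}\,\phi\cdot\frac{\partial\omega_b}{\partial\phi}\,f_b=\phi\cdot F.\tag{A.4}
$$

So $\Theta=0$ for any energy-conserving collision term, including decays of the mediator.

**Running couplings.** This last step is an estimate. Running adds to $\Theta$ the trace anomaly, a sum of beta functions times $\langle\partial\mathsf h/\partial g\rangle$.

For classical gauge fields, the derivative of the energy density with respect to $\ln g$ is $\mathbf E^2-\mathbf B^2$. Its magnitude is at most twice the energy density. For an $F$-term potential proportional to $g^2$, the derivative is twice that potential. Such terms change $\varepsilon$ by $O(\beta_g/g)$.

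Vacuum polarization adds local terms in $u^2$, $H^2R^2$ and $H^4$ with loop-suppressed coefficients. This is why $\delta$ and $j$ are kept in (1.5). Reaching $\varepsilon=4$ would require an anomaly comparable to the entire energy of the bath.

## References

[1] T. Matsuda, *Aspects of warm-flat directions*, arXiv:0908.3059.

[2] A. Berera, Phys. Rev. Lett. 75 (1995) 3218.

[3] I. G. Moss and C. Xiong, hep-ph/0603266.

[4] M. Morikawa and M. Sasaki, Prog. Theor. Phys. 72 (1984) 782; A. Berera and R. O. Ramos, hep-ph/0101049.

[5] I. Affleck and M. Dine, Nucl. Phys. B 249 (1985) 361; M. Dine, L. Randall and S. Thomas, hep-ph/9507453.

[6] T. Matsuda, *Inflation, modulation and baryogenesis with warm directions*, arXiv:1001.1596.

[7] J. Yokoyama and A. Linde, *Is warm inflation possible?*, hep-ph/9809409.

[8] I. G. Moss and C. Graham, arXiv:0810.2039.

[9] K. Mukaida and K. Nakayama, arXiv:1208.3399.

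[10] S. Bartrum, A. Berera and J. G. Rosa, arXiv:1412.5489.

[11] E. H. Tanin and S. Verner, arXiv:2611.13080.

[12] D. Bödeker, hep-ph/0605030.

[13] D. Bödeker and J. Nienaber, arXiv:2205.14166.

[14] K. Nishii, T. Noumi and F. Sano, arXiv:2611.35959.

[15] C. G. Callan, S. Coleman and R. Jackiw, Ann. Phys. 59 (1970) 42.

[16] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. 58 (1978) 273.

[17] A. Anisimov and M. Dine, hep-ph/0008058.

[18] K. V. Berghaus, P. W. Graham and D. E. Kaplan, arXiv:1910.07525; M. Bastero-Gil, A. Berera, R. O. Ramos and J. G. Rosa, arXiv:1604.08838.
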